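# A short proof of the Rosenblatt limit for quadratic functionals of Hermite-driven moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran's theorem states that the centred and normalised integrated square of a Hermite-driven moving average converges to a multiple of the Rosenblatt process. We give a short proof under the original hypotheses. After the product formula, the second chaos converges because translations are continuous in $L^2$, and the higher chaoses are negligible by the inequalities of Hölder and Jensen. The proof covers the Gaussian and non-Gaussian cases together and gives an $L^2$ approximation on the original probability space. It also restores a factor $q$ missing from the stated limiting constant.

## 1. The theorem

Fix an integer $q\ge1$ and $H\in(\frac12,1)$. Assume that $q\ge2$, or that $q=1$ and $H>\frac34$. Put
$$\alpha=\frac{2-2H}{q},\qquad\text{so that}\qquad 0<q\alpha<1\quad\text{and}\quad 2\alpha<1 .$$
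In the notation of [10], $H_0=1-\alpha/2$ and $H'=2H_0-1=1-\alpha$.

For $u\in\mathbb R$ let
$$g_u(\xi)=\beta\big(\tfrac{1-\alpha}2,\alpha\big)^{-1/2}\,(u-\xi)_+^{-(1+\alpha)/2},$$
where $\beta$ is the Beta function. Euler's Beta integral gives
$$\int_{\mathbb R}g_u(\xi)g_v(\xi)\,d\xi=|u-v|^{-\alpha}\qquad(u\ne v).\tag{1}$$

Let $I_n$ be the $n$-fold Wiener–Itô integral with respect to a two-sided Brownian motion. The Hermite process of order $q$ and parameter $H$ is
$$Z_t=\sigma\, I_q\Big(\int_0^t g_s^{\otimes q}\,ds\Big),\qquad \sigma=\sqrt{\frac{H(2H-1)}{q!}} .$$
The Rosenblatt process of parameter $1-\alpha$ is built from the same functions $g_s$:
$$R_t=\sigma'\, I_2(\psi_t),\qquad \psi_t=\int_0^t g_s\otimes g_s\,ds,\qquad \sigma'=\sqrt{\frac{(1-\alpha)(1-2\alpha)}2}.$$
Integrals of kernels are taken pointwise. By (1) and $2\alpha<1$, we have $\psi_t\in L^2(\mathbb R^2)$. The process $R$ is self-similar with index $1-\alpha$.

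**Theorem.** *Let $x\in L^1(\mathbb R_+)$ be real-valued, with*
$$\iint_{\mathbb R_+^2}|x(u)x(v)|\,|u-v|^{2H-2}\,du\,dv<\infty .\tag{2}$$
*Set*
$$X_s=\int_0^s x(s-u)\,dZ_u,\qquad Q_T=\int_0^T\big(X_s^2-E[X_s^2]\big)\,ds .$$
*Then the integral*
$$K=\iint_{\mathbb R_+^2}x(u)x(v)\,|u-v|^{-(q-1)\alpha}\,du\,dv$$
*converges absolutely. With*
$$b=\frac{q\,H(2H-1)\,K}{\sigma'}=\frac{q\,H(2H-1)\,K}{\sqrt{(H_0-\frac12)(4H_0-3)}},$$
*we have*
$$\|Q_T-bR_T\|_{L^2(\Omega)}=o(T^{1-\alpha})\qquad(T\to\infty).\tag{3}$$
*Consequently the processes $G_T(t)=T^{\alpha-1}Q_{Tt}$, $t\ge0$, converge to $bR$ in finite-dimensional distributions.*

The last sentence is Theorem 1.1 ($q\ge2$) and Theorem 1.2 ($q=1$) of Tran [10], with the same hypotheses. The constant stated there is $b/q$. This is an arithmetic slip, explained in Section 4.

## 2. Earlier proofs, and what is new

Non-central limit theorems of this kind go back to Taqqu [8, 9] and Dobrushin and Major [3]. Chronopoulou, Tudor and Viens [2] showed that the second chaos dominates the discrete quadratic variation of a Hermite process. Assaad [1] recently treated rough generalised Hermite processes by diagram power counting. For moving averages, I know of the following proofs.

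- **Tran [10]** extends a lemma of Taqqu [9] in order to rewrite every chaos as an integral against a random spectral measure. This requires truncated Fourier transforms, an oscillatory Gamma integral, and estimates of singular integrals in up to $2q$ frequencies.

- **Garino, Nourdin, Nualart and Salamat [4]** prove functional convergence for all polynomials of the stationary moving average, working in the time domain. For $q\ge2$ they assume that $x$ is bounded and that $x(u)=o(u^{-L})$ for some $L>1$. They use a Hardy–Littlewood–Sobolev inequality and a power counting theorem, and distinguish cases according to the order of the chaos.

- **Gehringer [5]** treats power series of the stationary moving average. He bounds the covariances of all chaos components under the additional assumption $\rho(h)\le C\min(1,|h|^{2H-2})$, where $\rho$ is defined in (5) below. He identifies the limit spectrally.

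- **Nourdin and Tran [11]** prove $L^2$ convergence of a rescaled functional for the exponential kernel. They identify the law of the limit by quoting [10].

The papers [4, 5] cover more functionals than the theorem above, but fewer kernels. For example, $x=\sum_{n\ge1}n^{-2}\mathbf 1_{[2^n,2^n+1]}$ is bounded and integrable, so it satisfies (2). It has no power decay, and $\rho(2^n-2)\ge n^{-2}$, so it violates both additional assumptions.

The contribution of this note is an elementary proof for all kernels allowed in [10], with the stronger conclusion (3). The chaos expansion is the usual one, as in [2, 10]. The two steps after it are simplified.

1. The second-chaos kernel is, up to a boundary term, a superposition of translates of the Rosenblatt kernel. Its convergence is therefore an approximate-identity argument, and no limit of singular integrals has to be computed.

2. The higher chaoses are controlled through $\rho$, as in [5], but only the decay of $\rho$ on average is needed. That decay follows from $x\in L^1$. One estimate then handles every order $k\ge 2$ and every $H$. It ends with the splitting into short and long lags from Taqqu's reduction theorem [8].

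The proof uses no Fourier analysis, Hardy–Littlewood–Sobolev inequality, power counting, or earlier limit theorem.

## 3. Proof

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^n)$. Constants $C$ depend only on $q$, $H$ and $x$.

We use two textbook facts [7, §1.1.2]. First, $I_n$ is linear, and $\|I_n(f)\|_{L^2(\Omega)}\le\sqrt{n!}\,\|f\|$ for every $f\in L^2(\mathbb R^n)$, symmetric or not. Second, for symmetric $f\in L^2(\mathbb R^q)$ the product formula reads
$$I_q(f)^2-E[I_q(f)^2]=\sum_{k=1}^q (q-k)!\binom qk^2 I_{2k}(f\otimes_{q-k}f).\tag{4}$$
Here $(f\otimes_jf)(y,z)=\int_{\mathbb R^j}f(y,\zeta)f(z,\zeta)\,d\zeta$, and $\|f\otimes_jf\|\le\|f\|^2$ by Cauchy–Schwarz.

### Step 1. The chaos expansion

By the construction of the Wiener integral with respect to $Z$ [6],
$$X_s=\sigma I_q(f_s),\qquad f_s=\int_0^s x(u)\,g_{s-u}^{\otimes q}\,du .$$
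We have $|f_s|\le F_s:=\int_0^\infty|x(u)|\,g_{s-u}^{\otimes q}\,du$. By Tonelli's theorem and (1), $\langle F_s,F_{s'}\rangle=\rho(s-s')$, where
$$\rho(h)=\iint_{\mathbb R_+^2}|x(u)x(u')|\,|h-u+u'|^{-q\alpha}\,du\,du' .\tag{5}$$
Hypothesis (2) says exactly that $\|F_s\|^2=\rho(0)<\infty$.

For $1\le k\le q$, identity (1) gives
$$\gamma_k(s):=f_s\otimes_{q-k}f_s=\iint_{[0,s]^2}x(u)x(v)\,|u-v|^{-(q-k)\alpha}\;g_{s-u}^{\otimes k}\otimes g_{s-v}^{\otimes k}\,du\,dv .\tag{6}$$
With $|x|$ in place of $x$, this integral is at most $F_s\otimes_{q-k}F_s$, whose norm is at most $\rho(0)$ for every $s$. This justifies the uses of Fubini's theorem here and below. It also lets us move $\int_0^Tds$ inside the bounded linear map $I_{2k}$. So (4) gives
$$Q_T=\sum_{k=1}^q c_k\,I_{2k}\big(\Gamma_k(T)\big),\qquad \Gamma_k(T)=\int_0^T\gamma_k(s)\,ds,\qquad c_k=\sigma^2(q-k)!\binom qk^2 .$$
Since $c_1=qH(2H-1)$, we have $bR_T=c_1I_2(K\psi_T)$. To prove (3), it therefore suffices to show that
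$$\|\Gamma_1(T)-K\psi_T\|=o(T^{1-\alpha})\qquad\text{and}\qquad\|\Gamma_k(T)\|=o(T^{1-\alpha})\quad(2\le k\le q).\tag{7}$$

### Step 2. The second chaos

Let $w(u,v)=x(u)x(v)|u-v|^{-(q-1)\alpha}$. Since $|u-v|^{-(q-1)\alpha}\le1+|u-v|^{-q\alpha}$, the hypotheses give $w\in L^1(\mathbb R_+^2)$. Its integral is $K$.

Write $\tau_{u,v}\phi(\xi,\eta)=\phi(\xi+u,\eta+v)$, so that $g_{s-u}\otimes g_{s-v}=\tau_{u,v}(g_s\otimes g_s)$. Integrating (6) in $s$ first, we get
$$\Gamma_1(T)=\iint_{\mathbb R_+^2}w(u,v)\,\tau_{u,v}(\psi_T-\psi_m)\,du\,dv,\qquad m=\min\{T,\max(u,v)\}.$$
The homogeneity of $g$ gives $\psi_t(\xi,\eta)=t^{-\alpha}\psi_1(\xi/t,\eta/t)$. Hence
$$\|\psi_m\|=m^{1-\alpha}\|\psi_1\|,\qquad \|\tau_{u,v}\psi_T-\psi_T\|=T^{1-\alpha}\|\tau_{u/T,v/T}\psi_1-\psi_1\| .$$
By Minkowski's integral inequality,
$$\frac{\|\Gamma_1(T)-K\psi_T\|}{T^{1-\alpha}}\le\iint_{\mathbb R_+^2}|w(u,v)|\Big[\|\tau_{u/T,v/T}\psi_1-\psi_1\|+\Big(\frac mT\Big)^{1-\alpha}\|\psi_1\|\Big]du\,dv .$$
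The bracket is at most $3\|\psi_1\|$. For fixed $(u,v)$ it tends to $0$, because translations are continuous in $L^2(\mathbb R^2)$ and $m\le\max(u,v)$. Dominated convergence gives the first half of (7).

### Step 3. The higher chaoses

Let $2\le k\le q$; for $q=1$ there is nothing to prove. Put $r=\rho^{2/q}$. This even function has three properties:
$$0\le r\le r(0),\qquad \lim_{h\to\infty}r(h)=0,\qquad \int_0^Tr(h)\,dh\le CT^{1-2\alpha}\quad(T>0).\tag{8}$$

For the first two, recall that $\rho(h)=\langle F_h,F_0\rangle$, where $F_h$ is the translate of $F_0\in L^2(\mathbb R^q)$ by $(h,\dots,h)$. The first property is Cauchy–Schwarz. The second follows by approximating $F_0$ in $L^2$ by a compactly supported function, which is orthogonal to its distant translates.

For the third, note that $\int_0^T|h-a|^{-q\alpha}dh\le CT^{1-q\alpha}$ uniformly in $a\in\mathbb R$. Since $x\in L^1$, (5) gives $\frac1T\int_0^T\rho\le CT^{-q\alpha}$. Since $2/q\le1$, Jensen's inequality gives
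$$\frac1T\int_0^T r\le\Big(\frac1T\int_0^T\rho\Big)^{2/q}\le CT^{-2\alpha}.$$

Now fix $s,s'\ge0$ and put $h=s-s'$. On $\mathbb R_+^4$ let $d\mu=|x(u)x(v)x(u')x(v')|\,du\,dv\,du'\,dv'$, and set
$$A=|u-v|^{-\alpha}|u'-v'|^{-\alpha},\qquad B=|h-u+u'|^{-\alpha}|h-v+v'|^{-\alpha}.$$
The integrals of $A^q$ and $B^q$ factorise:
$$\int A^q\,d\mu=\rho(0)^2=r(0)^q,\qquad \int B^q\,d\mu=\rho(h)^2=r(h)^q .$$
By (6), (1) and Hölder's inequality,
$$|\langle\gamma_k(s),\gamma_k(s')\rangle|\le\int A^{q-k}B^k\,d\mu\le r(0)^{q-k}\,r(h)^k .\tag{9}$$

Given $\varepsilon>0$, use (8) and $k\ge2$ to choose $M$ such that $r^{k-1}\le\varepsilon$ on $[M,\infty)$. Integrating (9) over $[0,T]^2$ gives
$$\|\Gamma_k(T)\|^2\le CT\int_0^Tr^k\le CT\Big(Mr(0)^k+\varepsilon\int_0^Tr\Big)\le CMT+C\varepsilon\,T^{2-2\alpha}.$$
Since $2-2\alpha>1$ and $\varepsilon$ is arbitrary, the second half of (7) follows. This proves (3).

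Finally, (3) shows that $G_T(t)-bT^{\alpha-1}R_{Tt}\to0$ in $L^2(\Omega)$ for each $t\ge0$. By self-similarity, $(T^{\alpha-1}R_{Tt})_{t\ge0}$ has the law of $R$. So the finite-dimensional distributions of $G_T$ converge to those of $bR$. ∎

## 4. Remarks

The proof above does not depend on this section. Comments on [10] refer to its arXiv text.

**The constant.** The coefficient of $I_2$ in (4) is $(q-1)!\,q^2=q\cdot q!$. The general coefficient is given correctly in [10, §3.1], but in [10, §3.4] this one is evaluated as $q!$. That accounts for the missing factor $q$. As a check for $q=2$, the Hermite polynomial identity
$$(y^2-1)^2=(y^4-6y^2+3)+4(y^2-1)+2$$
shows that the coefficient is $4$ rather than $2$. When $q\ge2$ and $K\ne0$, for instance for $x(u)=e^{-u}$, the processes $bR$ and $(b/q)R$ have different variances. The correction is therefore necessary.

**The range $H\le\frac34$.** The proof of the reduction lemma [10, Lemma 3.1] uses the finiteness of
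$$\int_{\mathbb R^{2k}}\prod_{j=1}^{2k}|\lambda_j|^{\alpha-1}\,\Big|\frac{e^{i\sum_j\lambda_j}-1}{\sum_j\lambda_j}\Big|^2d\lambda,\qquad 2\le k\le q .$$
For large $N$, the region where $\lambda_1,\dots,\lambda_{2k-1}\in[N,2N]$ and $|\sum_j\lambda_j|\le1$ contributes at least a constant times $N^{2k\alpha-1}$. Summing over dyadic $N$ shows that the integral is infinite when $2k\alpha\ge1$. This happens for $k=q$ whenever $H\le\frac34$. Step 3 establishes the conclusion of that lemma in this range too.

**Functional convergence.** The same estimates show that $G_T\to bR$ in law in $C([0,1])$, with no further assumption on $x$. Let $a\ge0$ and $L>0$. By (6), Minkowski's inequality and $g_s\ge0$,
$$\|\Gamma_1(a+L)-\Gamma_1(a)\|\le\|w\|_{L^1}\,\|\psi_{a+L}-\psi_a\|=CL^{1-\alpha}.$$
For $2\le k\le q$, (8) and (9) give
$$\|\Gamma_k(a+L)-\Gamma_k(a)\|^2\le CL\int_0^Lr\le CL^{2-2\alpha}.$$
Hence $E|G_T(t)-G_T(t')|^2\le C|t-t'|^{2-2\alpha}$, uniformly in $T$. Since $G_T(0)=0$ and $2-2\alpha>1$, Kolmogorov's criterion gives tightness.
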